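\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gmax}{g_{\max}}

\begin{document}
\title{Localization by scaling in a free boundary problem for cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a mass-conserving obstacle problem for the density $u$ of an active protein on a cell membrane, in the regime of small mass. Niethammer, R\"oger and Vel\'azquez described its long-time limit measures by truncations of the external signal. We give a short proof of their theorem. A scaling argument shows that $u/t$ is nonincreasing in time, and this forces $u$ to differ from a truncation of the signal by a function of vanishing mass. We obtain the result in total variation, and we correct the class of sets for which it was originally stated. The method also covers finite cytosolic diffusion.
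\end{abstract}

\section{Introduction}

A cell that polarizes in response to a chemical signal gathers certain proteins in a small part of its membrane. Reaction--diffusion models for such symmetry breaking go back to Turing \cite{Turi52} and to Gierer and Meinhardt \cite{GiMe72}, and are surveyed in \cite{RaEd17}. If the exchange with the cell interior is taken into account, they become bulk--surface systems \cite{RaeRoe12}, which in suitable limits reduce to free boundary problems \cite{ElRV17,NiRV20}.

The present paper concerns the obstacle-type model introduced in \cite{NiRV20} and studied in the time-dependent setting in \cite{LNRV21,LNRV23}. Its steady states concentrate at the maxima of the signal when the mass $m$ of active protein tends to zero \cite{NiRV20,FNV26}. Niethammer, R\"oger and Vel\'azquez \cite{NRV26} recently analyzed the dynamics of this concentration. They showed that, if both density and time are measured in units of $m$, the diffusion along the membrane disappears in the limit $m\to0$. We start from the resulting systems.

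\medskip
Let $\Omega\subset\R^3$ be a smooth, bounded, connected domain with boundary $\Gamma$. The signal is a continuous function $g\colon\Gamma\to(0,1)$ with maximum $\gmax$. The initial density $u_0\in C^0(\Gamma)$ is nonnegative, with $\int_\Gamma u_0\,d\sigma=1$. For infinite cytosolic diffusion the rescaled system is
\begin{align}
 \partial_tu&=-(1-g)\xi+\alpha g &&\text{on }\Gamma\times(0,\infty),\label{eq:u}\\
 u&\ge0,\quad 0\le\xi\le1,\quad u\xi=u &&\text{a.e.\ on }\Gamma\times(0,\infty),\label{eq:xi}\\
 \alpha(t)&=\frac{\int_{\{u(\cdot,t)>0\}}(1-g)\,d\sigma}{\int_{\{u(\cdot,t)>0\}}g\,d\sigma} &&\text{for a.e.\ }t>0,\label{eq:alpha}\\
 u(\cdot,0)&=u_0 &&\text{on }\Gamma.\label{eq:init}
\end{align}
For a finite diffusion constant $D>0$, the multiplier $\alpha$ in \eqref{eq:u} is replaced by the concentration $w$ of inactive protein, and \eqref{eq:alpha} is replaced by
\begin{equation}\label{eq:w}
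 \Delta w=0\quad\text{in }\Omega,\qquad -D\frac{\partial w}{\partial n}=-(1-g)\xi+wg\quad\text{on }\Gamma.
\end{equation}

For $s>0$ we introduce the mass of the truncated signal and the associated probability density,
\begin{equation}\label{eq:p}
 G(s):=\int_\Gamma(g-\gmax+s)_+\,d\sigma,\qquad p_s:=\frac{(g-\gmax+s)_+}{G(s)}.
\end{equation}
The function $G$ is positive and nondecreasing. The main result of \cite{NRV26}, Theorem~3.6 there, treats the case in which $S=\bigcap_{t>0}\{u(\cdot,t)>0\}$ is a null set. It states that every limit measure $\mu$ of $u(\cdot,t_k)$, $t_k\to\infty$, is given by $\mu(A)=\lim_k\int_Ap_{\omega(k)}\,d\sigma$ for some sequence $\omega(k)\to0$.

Our goal is a short and self-contained proof of this result. In Theorem~\ref{thm:main} we show, under the same hypothesis, that
\[
 \|u(\cdot,t)-p_{\omega(t)}\|_{L^1(\Gamma)}\le2\int_{\{u(\cdot,t)>0\}}u_0\,d\sigma\longrightarrow0,
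 \qquad \omega(t)\to0\qquad(t\to\infty).
\]
This compares the masses of all measurable sets at once. The formula for $\mu(A)$ follows whenever the mass of $u(\cdot,t_k)$ in $A$ tends to $\mu(A)$. That condition is missing from the statement in \cite{NRV26}, although it is used in the proof, and without it the formula is false (Remark~\ref{rem:sets}).

\medskip
The proof in \cite{NRV26}, which is the only earlier one we know, has five stages. It shows that the support shrinks, by a computation with products of integrals at Lebesgue points of $\alpha$ and $\xi$. It then derives a representation formula, proves that $\alpha$ and $\xi$ are monotone, identifies $\lim\alpha$ and locates $S$ in a six-step argument, and finally expands a quotient of integrals for each set $A$.

We use instead that the equations are invariant under $u\mapsto\lambda^{-1}u(\cdot,\lambda\,\cdot)$. Comparing $u$ with its own rescaling shows that $u/t$ is nonincreasing. The representation formula is then immediate, and the theorem follows by integrating one pointwise inequality. No monotonicity or convergence of $\alpha$ and $\xi$ is needed. The limit of $\alpha$ and the location of $S$ become consequences (Remark~\ref{rem:conc}).

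The combination of scaling and comparison is due to B\'enilan and Crandall \cite{BeCr81}. Hauer and Maz\'on \cite{HaMa19} developed it for operators homogeneous of order zero, which is the homogeneity here. The comparison itself is a case of the $L^1$-contraction property found in \cite{LNRV21} and used in \cite{NRV26} for uniqueness. We prove the case we need by inspecting signs. The representation formula, and the observation that $u_0$ is negligible on the shrinking support, are due to \cite{NRV26}.

Section~\ref{Ss.infinite} contains the complete proof for $D=\infty$ and uses only elementary measure theory. In Section~\ref{Ss.finite} we prove the counterpart for $D<\infty$, which is sketched in \cite[Theorem~3.12]{NRV26}. In Section~\ref{S.examples} we apply the result to signals with finitely many maxima.

\section{Localization for the rescaled systems}\label{S.main}

We write $|A|=\calH^2(A)$ for the surface measure of $A\subset\Gamma$, $\chi_A$ for its characteristic function, and $\|\cdot\|_p$ for the norm of $L^p(\Gamma)$.

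\subsection{The case of infinite cytosolic diffusion}\label{Ss.infinite}

Let $(u,\xi,\alpha)$ solve \eqref{eq:u}--\eqref{eq:init}. By this we mean that $\xi$ and $\alpha$ are bounded and measurable, that \eqref{eq:xi} and \eqref{eq:alpha} hold, and that for almost every $x$ the function $u(x,\cdot)$ is the primitive of the right-hand side of \eqref{eq:u} with initial value $u_0(x)$. This includes the $H^1_{\rm loc}$-solutions considered in \cite{NRV26}.

For almost every $x$ the function $u(x,\cdot)$ is Lipschitz and nonnegative, so its derivative vanishes almost everywhere on its zero set. With $q:=(1+\alpha)g-1$ we therefore have, almost everywhere,
\begin{equation}\label{eq:basic}
 \partial_tu=q\,\chi_{\{u>0\}},\qquad \partial_tu\ge q,\qquad \int_\Gamma\partial_tu\,d\sigma=0.
\end{equation}
The inequality follows from $\xi\le1$, and the last identity from the first one and \eqref{eq:alpha}. In particular $\int_\Gamma u(\cdot,t)\,d\sigma=1$ for all $t$.

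\begin{lemma}[Scaling inequality]\label{lem:scaling}
For almost every $x\in\Gamma$ the function $t\mapsto u(x,t)/t$ is nonincreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $\lambda>1$ and set
\[
 v(x,t):=\lambda^{-1}u(x,\lambda t)-u(x,t),\qquad z(t):=\alpha(\lambda t)-\alpha(t).
\]
Then $\partial_tv(x,t)=(\partial_tu)(x,\lambda t)-(\partial_tu)(x,t)$ and $q(x,\lambda t)-q(x,t)=gz$. By \eqref{eq:basic} the following holds for almost every $(x,t)$.
\begin{itemize}
\item If $v>0$, then $u(x,\lambda t)>0$, and hence $\partial_tv\le gz$.
\item If $v\le0$, then either $u(x,t)>0$ and $\partial_tv\ge gz$, or $u(x,t)=u(x,\lambda t)=0$ and $\partial_tv=0$.
\end{itemize}
Thus $\partial_tv\le0$ on $\{v>0,\ z\le0\}$ and $\partial_tv\ge0$ on $\{v\le0,\ z>0\}$. For almost every $t$ this gives
\begin{equation}\label{eq:compare}
 \frac{d}{dt}\int_\Gamma v_+\,d\sigma=\int_\Gamma\chi_{\{v>0\}}\partial_tv\,d\sigma\le\int_\Gamma\chi_{\{z>0\}}\partial_tv\,d\sigma.
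\end{equation}
The right-hand side is zero, because $z$ does not depend on $x$ and $\int_\Gamma\partial_tv\,d\sigma=0$. Since $v(\cdot,0)=(\lambda^{-1}-1)u_0\le0$, we obtain $u(\cdot,\lambda t)\le\lambda u(\cdot,t)$ almost everywhere, for each $t$. Taking $\lambda$ and $t$ rational and using the continuity of $u(x,\cdot)$ proves the claim.
\end{proof}

\begin{corollary}[Representation formula]\label{cor:rep}
Let $B(t):=\int_0^t(1+\alpha)\,d\tau\ge t$. For almost every $x\in\Gamma$ and all $t\ge0$,
\begin{equation}\label{eq:rep}
 u(x,t)=\big(u_0(x)+B(t)g(x)-t\big)_+.
\end{equation}
\end{corollary}

\begin{proof}
Integrating \eqref{eq:basic} in time gives $u\ge u_0+Bg-t$, with equality if $u(x,\cdot)>0$ on $(0,t]$. By Lemma~\ref{lem:scaling} this is the case whenever $u(x,t)>0$.
\end{proof}

From now on $u$ denotes the continuous representative given by \eqref{eq:rep}. By continuity, Lemma~\ref{lem:scaling} holds for it at every $x$. Hence the open sets $S(t):=\{u(\cdot,t)>0\}$ decrease in $t>0$, and
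\begin{equation}\label{eq:S}
 |S(t)|\to|S|\quad\text{as }t\to\infty,\qquad\text{where }S:=\bigcap_{t>0}S(t).
\end{equation}

\begin{theorem}[Limit profile and limit measures]\label{thm:main}
Assume $|S|=0$ and let $\omega(t):=\gmax-t/B(t)$. Then $\omega(t)$ is positive for large $t$, and as $t\to\infty$ we have $\omega(t)\to0$ and
\begin{equation}\label{eq:main}
 \|u(\cdot,t)-p_{\omega(t)}\|_1\le2\int_{S(t)}u_0\,d\sigma\longrightarrow0.
\end{equation}
In particular, suppose that $t_k\to\infty$ and $u(\cdot,t_k)\calH^2\to\mu$ as Radon measures. Then also $p_{\omega(t_k)}\calH^2\to\mu$, and a Borel set $A\subset\Gamma$ satisfies
\begin{equation}\label{eq:mu}
 \mu(A)=\lim_{k\to\infty}\frac{\int_A\big(g-(\gmax-\omega(t_k))\big)_+\,d\sigma}{\int_\Gamma\big(g-(\gmax-\omega(t_k))\big)_+\,d\sigma}
\end{equation}
if and only if $\int_Au(\cdot,t_k)\,d\sigma\to\mu(A)$. This is the case whenever $\mu(\partial A)=0$.
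\end{theorem}

\begin{proof}
Let $P:=(Bg-t)_+=B\,(g-\gmax+\omega)_+$. Since $u_0\ge0$, formula \eqref{eq:rep} gives
\[
 0\le u-P\le u_0\,\chi_{S(t)}.
\]
We integrate over $\Gamma$ and use mass conservation and \eqref{eq:S} to find
\[
 \delta(t):=1-\int_\Gamma P\,d\sigma=\|u-P\|_1\le\int_{S(t)}u_0\,d\sigma\longrightarrow0.
\]
For large $t$ we thus have $P\not\equiv0$, so that $\omega>0$ and $p_\omega=P/(1-\delta)$. Hence $\|p_\omega-P\|_1=\delta$, and \eqref{eq:main} follows by the triangle inequality. Moreover,
\begin{equation}\label{eq:G}
 G(\omega(t))=\frac1{B(t)}\int_\Gamma P\,d\sigma\le\frac1t.
\end{equation}
As $G$ is positive and nondecreasing on $(0,\infty)$, this forces $\omega(t)\to0$.

The assertions about $\mu$ follow from \eqref{eq:main}, and the last sentence is the portmanteau theorem.
\end{proof}

This completes the proof of the main result. The following two remarks relate it to the statements in \cite{NRV26}.

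\begin{remark}[Location of $S$]\label{rem:conc}
The bound \eqref{eq:G} holds whenever $\omega(t)>0$ and uses only $P\le u$. Therefore $\limsup_{t\to\infty}\omega(t)\le0$, even without the hypothesis $|S|=0$. By \eqref{eq:rep},
\begin{equation}\label{eq:incl}
 \{\gmax-g<\omega(t)\}\subset S(t)\subset\{\gmax-g<\omega(t)+\|u_0\|_\infty/t\}.
\end{equation}
It follows that $S\subset\{g=\gmax\}$ and that every limit measure is supported in $\{g=\gmax\}$. By \eqref{eq:alpha}, $1/(1+\alpha(t))$ is the mean of $g$ over $S(t)$, so also $\alpha(t)\to(1-\gmax)/\gmax$, outside a null set of times. These facts, from \cite[Theorem~3.5]{NRV26}, were not needed above.

If $|S|=0$, then $\omega(t)>0$ for large $t$, and \eqref{eq:incl} yields $S=\{g=\gmax\}$. The hypothesis of Theorem~\ref{thm:main} is thus equivalent to $|\{g=\gmax\}|=0$.
\end{remark}

\begin{remark}[Admissible sets]\label{rem:sets}
In \cite[Theorem~3.6]{NRV26} the formula for $\mu(A)$ is stated for every measurable $A$ with $\mu(A)>0$. Read literally, this fails for $A=S$, whatever the sequence $\omega(k)$: the left-hand side equals $1$, while every numerator on the right vanishes. The proof given there starts from the identity $\mu(A)=\lim_k\int_Au(\cdot,t_k)\,d\sigma$. Theorem~\ref{thm:main} covers all sets with this property, including those with $\mu(A)=0$, and shows that it is also necessary for \eqref{eq:mu}.
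\end{remark}

\subsection{The case of finite cytosolic diffusion}\label{Ss.finite}

Now let $(u,\xi,w)$ solve the system with $0<D<\infty$. We understand $u$ and $\xi$ as before. As in \cite{NRV26}, $w$ belongs to $L^\infty(0,\infty;H^1(\Omega))$ and has bounded trace, and \eqref{eq:w} means that for almost every $t$
\begin{equation}\label{eq:weak}
 D\int_\Omega\nabla w\cdot\nabla\phi\,dx=-\int_\Gamma\phi\,\partial_tu\,d\sigma\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Taking $\phi=1$, we see that \eqref{eq:basic} remains true with $q:=(1+w)g-1$.

We need one standard elliptic estimate. For $f\in L^4(\Gamma)$ with mean zero, let $y\in H^1(\Omega)$ be the weak solution of $\Delta y=0$, $\partial y/\partial n=f$ with $\int_\Gamma y\,d\sigma=0$, and denote its trace by $Nf$. Then
\begin{equation}\label{eq:N}
 \|Nf\|_{C^0(\Gamma)}\le C\|f\|_4,\qquad \|Nf\|_{4/3}\le C\|f\|_1.
\end{equation}
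The first bound follows from \cite[Proposition~3.6]{Nitt11} and the energy estimate. The second is its dual. Indeed, $N$ is symmetric, so for $\psi\in L^4(\Gamma)$ with mean $\bar\psi$ we have $\int_\Gamma\psi\,Nf\,d\sigma=\int_\Gamma f\,N(\psi-\bar\psi)\,d\sigma\le C\|f\|_1\|\psi\|_4$.

\begin{proposition}[Representation formula]\label{prop:repD}
Lemma~\ref{lem:scaling} holds for $D<\infty$. Moreover, if $B(t)$ denotes the mean of $W(\cdot,t):=\int_0^t(1+w(\cdot,\tau))\,d\tau$ over $\Gamma$, then
\begin{equation}\label{eq:repD}
 u=(r+Bg-t)_+
\end{equation}
for a function $r\in C^0(\Gamma\times[0,\infty))$ with $\sup_t\|r(\cdot,t)\|_{4/3}<\infty$.
\end{proposition}

\begin{proof}
Define $v$ as in Lemma~\ref{lem:scaling} and let $z(x,t):=w(x,\lambda t)-w(x,t)$. The derivation of \eqref{eq:compare} is unchanged. By \eqref{eq:weak} we have $D\int_\Omega\nabla z\cdot\nabla\phi\,dx=-\int_\Gamma\phi\,\partial_tv\,d\sigma$. For $\phi=\min\{z_+/\eps,1\}$ the left-hand side is nonnegative. Letting $\eps\to0$ shows that the right-hand side of \eqref{eq:compare} is nonpositive, which is the usual argument for Kato's inequality. The lemma follows.

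The proof of Corollary~\ref{cor:rep} now gives $u=(u_0+gW-t)_+$. Integrating \eqref{eq:weak} in time, we find $W=B+D^{-1}N(u_0-u)$ on $\Gamma$. Thus \eqref{eq:repD} holds with
\[
 r:=u_0+D^{-1}g\,N(u_0-u).
\]
The map $t\mapsto u(\cdot,t)$ is Lipschitz with values in $L^4(\Gamma)$, and $\|u_0-u(\cdot,t)\|_1\le2$. The two properties of $r$ therefore follow from the two bounds in \eqref{eq:N}.
\end{proof}

We again choose the continuous representative of $u$ and define $S(t)$ and $S$ as before, so that \eqref{eq:S} holds.

\begin{theorem}[Limit profile for $D<\infty$]\label{thm:D}
Assume $|S|=0$. Then $\omega(t):=\gmax-t/B(t)$ is well defined and positive for large $t$, and
\[
 \omega(t)\to0,\qquad\|u(\cdot,t)-p_{\omega(t)}\|_1\to0\qquad\text{as }t\to\infty.
\]
Consequently the assertions of Theorem~\ref{thm:main} about limit measures hold as well.
\end{theorem}

\begin{proof}
Let $P:=(Bg-t)_+$ and $E(t):=S(t)\cup\{P(\cdot,t)>0\}$. By \eqref{eq:repD} we have $|u-P|\le|r|\chi_{E(t)}$, so H\"older's inequality gives
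\begin{equation}\label{eq:uP}
 \|u-P\|_1\le C|E(t)|^{1/4},\qquad\text{and in particular}\quad\int_\Gamma P\,d\sigma\le C.
\end{equation}
We show that $|E(t)|\to0$. Integrating $u\le P+|r|$ over $S(t)$ yields
\[
 1\le|S(t)|\max_\Gamma P+C|S(t)|^{1/4}.
\]
Since $|S(t)|\to0$, we conclude that $\max_\Gamma P\to\infty$. For large $t$ we then have $B>t/\gmax>t$ and $\omega>0$. As in \eqref{eq:G} we obtain $G(\omega)\le C/t$, hence $\omega\to0$. Next, $P$ equals its maximum on $\{g=\gmax\}$ and has bounded integral, so this set is a null set. It follows that $|\{P>0\}|=|\{g>\gmax-\omega\}|\to0$, and therefore $|E(t)|\to0$.

By \eqref{eq:uP} we now have $\|u-P\|_1\to0$. Finally, $\|p_\omega-P\|_1=|1-\int_\Gamma P\,d\sigma|\le\|u-P\|_1$.
\end{proof}

\section{Examples}\label{S.examples}

Let $D=\infty$ and suppose that $g$ attains its maximum exactly at $x_1,\dots,x_M$. By Remark~\ref{rem:conc}, Theorem~\ref{thm:main} applies. Choose pairwise disjoint balls $U_j\subset\Gamma$ centered at the points $x_j$ and put $f_j(s):=\int_{U_j}p_s\,d\sigma$.

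\paragraph{Distribution of mass among the maxima.}
Estimate \eqref{eq:main} gives
\[
 \int_{U_j}u(\cdot,t)\,d\sigma=f_j(\omega(t))+o(1)\qquad\text{as }t\to\infty.
\]
The function $\omega$ is continuous, eventually positive and tends to zero, so it takes every sufficiently small positive value. Hence the vector of masses has the same limit points for $t\to\infty$ as $(f_1(s),\dots,f_M(s))$ has for $s\downarrow0$. The computations of $f_j$ in \cite[Section~4]{NRV26}, including the oscillating example, thus describe the solution and are not affected by Remark~\ref{rem:sets}.

\paragraph{Nondegenerate maxima.}
Assume that $g$ is $C^2$ near each $x_j$ and that $H_j:=-D^2g(x_j)$ is positive definite. Set $K:=\sum_j(\det H_j)^{-1/2}$. Taylor expansion gives $G(s)=(\pi K+o(1))s^2$ and $f_j(s)\to K^{-1}(\det H_j)^{-1/2}$, which are the weights found in \cite{NRV26}. Theorem~\ref{thm:main} adds a rate. Since $B\,G(\omega)\to1$ and $t/B\to\gmax$, we have
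\[
 \omega(t)=(1+o(1))\Big(\frac{\gmax}{\pi Kt}\Big)^{1/2}.
\]
By \eqref{eq:incl} this implies $|S(t)|=O(t^{-1/2})$, and \eqref{eq:main} yields $\|u(\cdot,t)-p_{\omega(t)}\|_1=O(t^{-1/2})$.

\end{document}
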